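\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dl}{\ensuremath{\mathsf{d}\ell\mathsf{PCF}}}
\newcommand{\PCF}{\ensuremath{\mathsf{PCF}}}
\newcommand{\KAM}{\ensuremath{\mathsf{K}_{\mathsf{PCF}}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\suc}{\mathtt{s}}
\newcommand{\pred}{\mathtt{p}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\fix}{\mathtt{fix}\;}
\newcommand{\ifz}[3]{\mathtt{ifz}\;#1\;\mathtt{then}\;#2\;\mathtt{else}\;#3}
\newcommand{\lin}{\multimap}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\mnu}{\mathbin{\dot{-}}}
\newcommand{\fc}[3]{{\textstyle\bigtriangleup}_{#1}^{#2,#3}\,}
\newcommand{\ls}[1]{\langle #1\rangle}
\newcommand{\gd}{\mathrel{\rhd}}
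\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pr}[1]{\lVert #1\rVert}
\newcommand{\rl}[3]{\dfrac{\begin{array}{c}#2\end{array}}{#3}\;#1}

\title{Linear Dependent Types and Relative Completeness,\\ One Instance at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Dal Lago and Gaboardi that the type
system \dl\ is intensionally sound and relatively complete, both for programs and for functions on
the natural numbers. The typing rules and the bounds are the original ones. Once its index
variables are given values, a judgement of \dl\ becomes a judgement about finite lists.
Completeness then follows from two inductions. Every terminating run of Krivine's Machine has a
typing by lists, and a judgement of \dl\ is derivable whenever all its instances have such a typing.
No derivation of \dl\ is ever transformed or merged with another.
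\end{abstract}

\section{Introduction}

A type system usually rejects some correct programs. A program logic can often prove every true
assertion, given an oracle for arithmetic~\cite{Cook}. Dal Lago and Gaboardi~\cite{DLG} showed that
a type system can be complete in this relative sense too, even for the running time of higher-order
recursive programs. Their system \dl\ annotates \PCF\ types with first-order \emph{index terms},
whose function symbols are interpreted by an equational program. Their main result has two parts.
\begin{itemize}
\item \emph{Soundness}. Over any equational program, $\vdash_I t:\Nat[J,K]$ implies that Krivine's
  Machine takes $t$ to a number between $J$ and $K$ within $|t|\cdot(I+1)$ steps.
\item \emph{Completeness}. Over a universal equational program, a program that returns $m$ in $n$
  steps has type $\Nat[m,m]$ with weight at most $n$. A term computing a total function on $\NN$
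  has a single typing that describes its result and its cost on all inputs.
\end{itemize}

The original proof works by transforming derivations. For completeness, a derivation of \dl\ is
carried backwards along a run. Typings of the same closure meet on the way and must be joined,
and at a fixpoint a family of symbolically described recursion trees must be placed under a new
root and renumbered. For functions, the infinitely many resulting derivations are then merged into
one. This takes four lemmas on sums and joins, a subject expansion theorem and five uniformization
lemmas~\cite[Section~5]{DLG}, in addition to the structural lemmas on derivations.

The proof given here introduces index terms last. A run is first typed in a \emph{ground} system,
whose types are made of numbers and lists. There, joining two typings means concatenating two
lists (Lemma~\ref{lem:exp}). One induction on terms then shows that a judgement of \dl\ is
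derivable if each of its instances is derivable in the ground system (Lemma~\ref{lem:unif}).
This induction goes from conclusion to premises, so it only has to cut a given context into pieces,
and the sums required by the rules exist by their definition. Both completeness theorems are
immediate consequences. Soundness takes one further induction, a numerical form of the
realizability method of Brunel and Gaboardi~\cite{BG}. No weakening, subsumption, substitution or
subject reduction lemma for \dl\ is needed in either part.

Only definitions are taken from~\cite{DLG}. The ground system adapts de Carvalho's intersection
types~\cite{dC}, and reading one indexed judgement as a family of such typings is an idea of
Bucciarelli and Ehrhard~\cite{BE,Ehr}. Section~\ref{sec:rw} describes these debts.

\section{Judgements and Their Instances: An Informal Account}

The term
\[
t=\lambda x.(\lambda f.f\,(f\,x))\,(\lambda y.\suc(y))
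\]
adds two to its argument. On input $n$ it uses $f$ twice. The outer occurrence reads $n+1$ once and
returns $n+2$, and the inner one reads $n$ once and returns $n+1$. We record this by giving $f$ the
list
\[
\big\langle\;\ls{n+1}\lin n+2,\;\;\ls{n}\lin n+1\;\big\rangle .
\]
Finding this list involves just one finite run, and no symbolic reasoning.

Now let $n$ vary. The length of the list, and each number in its $e$-th entry, can be computed from
$n$ and $e$. A sufficiently rich index language can therefore \emph{name} all these lists at once.
With the index variable $a$ standing for the input, a name is
\[
[e<2]\cdot\mu,\qquad\text{where}\quad \mu=[d<1]\cdot\Nat[(a+1)\mnu e]\lin\Nat[(a+2)\mnu e].
\]
To type $f\,(f\,x)$ in \dl, this type must be divided between the two occurrences of $f$. We
\emph{cut} it where the lists were concatenated. The outer occurrence receives $[e<1]\cdot\mu$ and
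the inner one $[e<1]\cdot\mu\{1+e/e\}$. Naming and cutting through the whole term yields
\[
a;\emptyset;\emptyset\vdash_4 t:[b<1]\cdot\Nat[a]\lin\Nat[a+2].
\]
The weight $4$ and the single use of the argument account for the five variables looked up by the
machine, namely $f,y,f,y,x$. The general proof uses the same two operations.

\section{\dl}

This section recalls the system of~\cite{DLG} and defines the instances of its types.

\subsection{Index Terms and Equational Programs}

Index terms are given by
\[
I,J,K::=a\;\mid\;\mathtt{f}(I_1,\dots,I_n)\;\mid\;\textstyle\sum_{a<I}J\;\mid\;\fc{a}{I}{J}K .
\]
The variable $a$ is bound in the body $J$ of a sum and in the body $K$ of a \emph{forest
cardinality} $\fc{a}{I}{J}K$. An \emph{equational program} $\EE$ interprets each symbol
$\mathtt f$ as a partial function on $\NN$. The symbols $0$, $1$, $+$ and $\mnu$ (truncated
subtraction) are always present, with their standard meaning. We write $I\eta$ for the value of
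$I$, possibly undefined, under an assignment $\eta$ of numbers to index variables.

The value of $\fc{a}{I}{J}K$ is $F(I\eta,J\eta)$. Here $\kappa(i)=K\eta[a\mapsto i]$, and $F$ is the
least partial function with
\[
F(i,0)=0,\qquad F(i,j+1)=m+1+F\big(i+m+1,\kappa(i+m)\big)\quad\text{for } m=F(i,j).
\]
All we need about $F$ is that it has its intended meaning.

\begin{lem}[Forests]\label{lem:forest}
$F(i,j)=n$ if and only if there is an ordered forest with $j$ trees and $n$ nodes such that, when
the nodes are numbered in preorder from $i$, each node $b$ has $\kappa(b)$ children. In that forest
the children of $b$ are, in order, the nodes $F(b+1,a)+b+1$ for $a<\kappa(b)$.
\end{lem}
\begin{proof}
By induction on $n$. For $j=0$ both sides say that $n=0$. In preorder, a forest of $j+1$ trees
consists of a forest of $j$ trees, one more root, and the forest below that root. This is the second
equation, and both smaller forests have fewer than $n$ nodes. For the last claim, apply the
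equivalence to the subtrees rooted at the first $a$ children of $b$.
\end{proof}

A \emph{constraint} $I\le J$ holds at $\eta$ if both values are defined and $I\eta\le J\eta$; the
notation $I<J$ means $I+1\le J$. Let $\phi$ be a finite set of index variables and $\Phi$ a set of
constraints over $\phi$. A \emph{model} of $\Phi$ is an assignment to $\phi$ at which all of $\Phi$
holds. We write $\phi;\Phi\models I\le J$ if $I\le J$ holds at every model of $\Phi$.

\subsection{The Type System}

Terms are those of \PCF, with the usual simple types $T::=\Nat\mid T\to T$:
\[
t,u,v::=x\mid\num n\mid\suc(t)\mid\pred(t)\mid\lambda x.t\mid t\,u\mid\ifz tuv\mid\fix x.t .
\]
A \emph{program} is a closed term of type $\Nat$. The \emph{size} $|t|$ counts $2$ for each $\suc$
or $\pred$, and $1$ for every other node of the syntax tree, numerals included. Bound variables are
renamed whenever necessary. The \emph{basic} and \emph{modal} types of \dl\ are
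\[
\sigma,\tau,\mu,\theta::=\Nat[I,J]\mid A\lin\sigma,\qquad\qquad A,B::=[a<I]\cdot\sigma,
\]
where $a$ is bound in $\sigma$. We abbreviate $\Nat[I,I]$ to $\Nat[I]$. The \emph{erasure} of a type
is the \PCF\ type left after deleting all indices and modalities.

Sums of modal types are defined only for operands of a particular syntactic form. Rename the bound
variable of the operands to a fresh $e$. Write $\sigma^{+P}$ for $\sigma\{P+e/e\}$, and $J^{<a}$ for
$\sum_{d<a}J\{d/a\}$. The definitions are
\begin{align}
[e<I]\cdot\sigma\;\uplus\;[e<J]\cdot\sigma^{+I}&\;=\;[e<I+J]\cdot\sigma,\label{eq:sum}\\
\textstyle\sum_{a<I}\;[e<J]\cdot\sigma^{+J^{<a}}&\;=\;\textstyle[e<\sum_{a<I}J]\cdot\sigma
  \qquad(a\text{ not free in }\sigma).\label{eq:bsum}
\end{align}
A \emph{context} $\Gamma$ assigns modal types to finitely many term variables. Sums and subtyping
extend to contexts variable by variable.

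A \emph{judgement} has the form $\phi;\Phi;\Gamma\vdash^\EE_I t:\sigma$, where $\phi$ contains all
free index variables and $I$ is called the \emph{weight}. Empty components are omitted, and usually
so is $\EE$. The rules are in Figure~\ref{fig:rules}. We write $\sigma{\Downarrow}$ for
$\sigma\sub\sigma$, and $\cong$ for subtyping in both directions. As in~\cite{DLG}, the types in a
judgement are always required to be well defined under its constraints, that is, to satisfy
$\Downarrow$.

\begin{figure}[t]
\small
\begin{gather*}
\rl{}{\models K\le I\qquad\models J\le H}{\Nat[I,J]\sub\Nat[K,H]}\qquad
\rl{}{B\sub A\qquad\sigma\sub\tau}{A\lin\sigma\sub B\lin\tau}\qquad
\rl{}{(a<I)\;\;\sigma\sub\tau\qquad\models J\le I}{[a<I]\cdot\sigma\sub[a<J]\cdot\tau}\\[10pt]
\rl{V}{\models 0\le J\qquad\models 1\le I\qquad\sigma\{0/a\}\sub\tau\\
       ([a<I]\cdot\sigma){\Downarrow}\qquad\Gamma{\Downarrow}}
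      {\Gamma,x:[a<I]\cdot\sigma\vdash_J x:\tau}\qquad
\rl{N}{\models 0\le K\qquad\Gamma{\Downarrow}\\ \models I\le n\qquad\models n\le J}
      {\Gamma\vdash_K\num n:\Nat[I,J]}\\[6pt]
\rl{S}{\Gamma\vdash_L t:\Nat[I,J]\\ \Nat[I+1,J+1]\sub\Nat[K,H]}
      {\Gamma\vdash_L\suc(t):\Nat[K,H]}\qquad
\rl{P}{\Gamma\vdash_L t:\Nat[I,J]\\ \Nat[I\mnu1,J\mnu1]\sub\Nat[K,H]}
      {\Gamma\vdash_L\pred(t):\Nat[K,H]}\\[6pt]
\rl{L}{\Gamma,x:A\vdash_J t:\tau}{\Gamma\vdash_J\lambda x.t:A\lin\tau}\qquad
\rl{A}{\Gamma\vdash_J t:[a<I]\cdot\sigma\lin\tau\qquad(a<I)\;\;\Delta\vdash_K u:\sigma\\
       \Theta\sub\Gamma\uplus\sum_{a<I}\Delta\qquad\models J+I+\sum_{a<I}K\le H}
      {\Theta\vdash_H t\,u:\tau}\\[6pt]
\rl{F}{\Gamma\vdash_K t:\Nat[I,J]\qquad(I\le0)\;\;\Delta\vdash_H u:\sigma\qquad
       (1\le J)\;\;\Delta\vdash_H v:\sigma\\
       \Theta\sub\Gamma\uplus\Delta\qquad\models K+H\le L}
      {\Theta\vdash_L\ifz tuv:\sigma}\\[6pt]
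\rl{R}{(b<L)\;\;\Gamma,x:[a<I]\cdot\sigma\vdash_K t:\tau\qquad\tau\{0/b\}\sub\mu\\
       (b<L,\,a<I)\;\;\tau\{(\fc{b}{b+1}{a}I)+b+1/b\}\sub\sigma\qquad\Theta\sub\sum_{b<L}\Gamma\\
       \models\fc{b}{0}{1}I\le L\qquad\models\fc{b}{0}{1}I\le M\qquad
       \models(M\mnu1)+\sum_{b<L}K\le N}
      {\Theta\vdash_N\fix x.t:\mu}
\end{gather*}
\caption{Subtyping and typing. The part $\phi;\Phi$ common to all judgements of a rule is omitted.
A prefix in parentheses adds its constraints to $\Phi$. The prefixes $a<I$ and $b<L$ also add the
fresh variables $a$ and $b$ to $\phi$.}\label{fig:rules}
\end{figure}

\subsection{Instances and Their Properties}

\emph{Ground types} and \emph{lists} contain numbers in place of index terms:
\[
\alpha,\beta::=[m,n]\mid X\lin\alpha,\qquad\qquad X::=\ls{\alpha_0,\dots,\alpha_{k-1}}\quad(k\ge0).
\]
The ground type $[n,n]$ is written $n$. A \emph{ground context} $G$ maps every term variable to a
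list, empty for all but finitely many variables. Juxtaposition denotes concatenation, which on
ground contexts is performed variable by variable. The notation $G,x:X$ presupposes that $G(x)$ is
empty. The \emph{instance} of a type at $\eta$ is
\[
\Nat[I,J]\eta=[I\eta,J\eta],\qquad(A\lin\sigma)\eta=A\eta\lin\sigma\eta,\qquad
([a<I]\cdot\sigma)\eta=\ls{\sigma\eta[a\mapsto i]}_{i<I\eta},
\]
provided that all the values involved are defined. By the subtyping rules, this is so at every model
of $\Phi$ when $\phi;\Phi\vdash\sigma{\Downarrow}$. The instance $\Gamma\eta$ sends undeclared
variables to the empty list.

If $P\eta$ is defined, then $\sigma\{P/a\}\eta=\sigma\eta[a\mapsto P\eta]$. So the instance of
$[e<Q]\cdot\sigma^{+P}$ lists $Q\eta$ consecutive instances of $\sigma$, starting from $e=P\eta$.
By \eqref{eq:sum} and \eqref{eq:bsum}, sums therefore become concatenations:
\begin{equation}\label{eq:concat}
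(A\uplus B)\eta=(A\eta)(B\eta),\qquad
\textstyle\big(\sum_{a<I}A\big)\eta=(A\eta[a\mapsto0])\cdots(A\eta[a\mapsto I\eta-1]).
\end{equation}

\begin{lem}[Equal Instances]\label{lem:eq}
Let $\sigma$ and $\tau$ have the same erasure. If their instances at each model of $\Phi$ are defined
and equal, then $\phi;\Phi\vdash\sigma\cong\tau$. The same holds for modal types. In particular, a
type with a defined instance at each model of $\Phi$ satisfies $\Downarrow$.
\end{lem}
\begin{proof}
By induction on the type. For $\Nat$ the hypothesis gives the required inequalities, and for arrows
it passes to the components. For $[a<I]\cdot\sigma$ and $[a<J]\cdot\tau$ it says that $I$ and $J$
agree at each model of $\Phi$, and that $\sigma$ and $\tau$ have equal instances at the models of
$\Phi,a<I$. These are also the models of $\Phi,a<J$.
\end{proof}

\section{Intensional Soundness}

In this section $\EE$ is arbitrary. We show that the weight of a program bounds the number of
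variables looked up in its evaluation, which in turn controls the number of steps.

\subsection{The \KAM\ Machine}

We use Krivine's Machine~\cite{Kri}, as extended to \PCF\ in~\cite{DLG}. A \emph{closure}
$c=(t,\rho)$ pairs a term with an \emph{environment}, a finite map from variables to closures. A
\emph{stack} $\xi$ is a sequence of frames, each being a closure, $\suc$, $\pred$ or a triple
$(u,v,\rho)$. A \emph{configuration} is written $(t,\rho,\xi)$ or $(c,\xi)$. The transitions are
\begin{align*}
(x,\rho,\xi)&\to(\rho(x),\xi) &
(\fix x.t,\rho,\xi)&\to(t,\rho[x\mapsto(\fix x.t,\rho)],\xi)\\
(t\,u,\rho,\xi)&\to(t,\rho,(u,\rho)\cdot\xi) &
(\lambda x.t,\rho,c\cdot\xi)&\to(t,\rho[x\mapsto c],\xi)\\
(\suc(t),\rho,\xi)&\to(t,\rho,\suc\cdot\xi) &
(\num n,\rho,\suc\cdot\xi)&\to(\num{n+1},\rho,\xi)\\
(\pred(t),\rho,\xi)&\to(t,\rho,\pred\cdot\xi) &
(\num n,\rho,\pred\cdot\xi)&\to(\num{n\mnu1},\rho,\xi)\\
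(\num 0,\rho',(u,v,\rho)\cdot\xi)&\to(u,\rho,\xi) &
(\num{n+1},\rho',(u,v,\rho)\cdot\xi)&\to(v,\rho,\xi)
\end{align*}
together with $(\ifz tuv,\rho,\xi)\to(t,\rho,(u,v,\rho)\cdot\xi)$. The transition for a variable is
called a \emph{lookup}. A configuration \emph{returns} $m$ if its run ends in some
$(\num m,\rho,\varepsilon)$. We write $t\Downarrow^n\num m$ if $(t,\varepsilon,\varepsilon)$ returns
$m$ in exactly $n$ steps.

The following size argument is the one used in~\cite{DLG}.

\begin{lem}[Steps and Lookups]\label{lem:steps}
If $t\Downarrow^n\num m$ with $r$ lookups, then $n\le|t|\cdot(r+1)$.
\end{lem}
\begin{proof}
Give the frames $(u,\rho)$, $\suc$, $\pred$, $(u,v,\rho)$ the sizes $|u|$, $1$, $1$, $|u|+|v|$. The
size of a configuration is that of its term plus those of its frames. Each transition other than a
lookup lowers it by at least one. Every term stored in an environment or a frame is a subterm of
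$t$, so a lookup raises the size by at most $|t|-1$. Hence $0\le|t|-(n-r)+r(|t|-1)$.
\end{proof}

\subsection{Prices for Closures and Stacks}

Fix a set $Z\subseteq\NN$ of acceptable results. Let $\cost(C)$ be the number of lookups in the run
from $C$ if $C$ returns an element of $Z$, and $\infty$ otherwise. Thus $C\to D$ implies
$\cost(C)=\cost(D)$, except that $\cost(C)=1+\cost(D)$ for a lookup.

By induction on ground types, define \emph{prices} in $\NN\cup\{\infty\}$, written $\pr\xi^\alpha$ for
stacks and $\pr c_\alpha$, $\pr c_X$ for closures:
\begin{align*}
\pr\xi^{[m,n]}&=\sup\{\cost(\num k,\rho,\xi)\mid m\le k\le n,\ \rho\text{ any environment}\},\\
\pr{c\cdot\xi}^{X\lin\beta}&=\pr c_X+\pr\xi^\beta,\\
\pr c_\alpha&=\min\{w\mid\cost(c,\xi)\le w+\pr\xi^\alpha\text{ for all }\xi\},\\
\pr c_{\ls{\alpha_0,\dots,\alpha_{k-1}}}&=\textstyle\sum_{i<k}(1+\pr c_{\alpha_i}).
\end{align*}
At an arrow type, a stack that does not begin with a closure has price $\infty$. For environments,
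put $\pr\rho_G=\sum_x\pr{\rho(x)}_{G(x)}$, where $x$ ranges over the variables with $G(x)$ nonempty,
and an unbound $x$ contributes $\infty$. Then $\pr\rho_{GG'}=\pr\rho_G+\pr\rho_{G'}$. By
\eqref{eq:concat}, the price of $\rho$ is additive over both kinds of sums of contexts.

\begin{lem}[Monotonicity]\label{lem:mono}
Let $\eta$ be a model of $\Phi$.
\begin{enumerate}
\item If $\phi;\Phi\vdash\sigma\sub\tau$, then $\pr\xi^{\sigma\eta}\le\pr\xi^{\tau\eta}$ and
  $\pr c_{\tau\eta}\le\pr c_{\sigma\eta}$.
\item If $\phi;\Phi\vdash A\sub B$, then $\pr c_{B\eta}\le\pr c_{A\eta}$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on the subtyping derivation. In (1), the inequality for closures follows from the one
for stacks, by the definition of $\pr c_\alpha$. The latter holds for $\Nat$ because the supremum on
the right is over a larger set, and for arrows by the induction hypotheses. In (2), the sum on the
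left has no more terms than the one on the right, and each is bounded by the corresponding term, by
the induction hypothesis.
\end{proof}

\subsection{Adequacy and Intensional Soundness}

\begin{lem}[Adequacy]\label{lem:adeq}
Let $\phi;\Phi;\Gamma\vdash_I t:\sigma$ be derivable and let $\eta$ be a model of $\Phi$. Then
$\pr{(t,\rho)}_{\sigma\eta}\le I\eta+\pr\rho_{\Gamma\eta}$ for all $\rho$. Equivalently, for all
$\rho$ and $\xi$,
\[
\cost(t,\rho,\xi)\le I\eta+\pr\rho_{\Gamma\eta}+\pr\xi^{\sigma\eta}.
\]
\end{lem}
\begin{proof}
By induction on the derivation. We use the letters of Figure~\ref{fig:rules} and leave $\eta$
implicit. Subtyping premises are used through Lemma~\ref{lem:mono}.
\begin{itemize}
\item Rule $N$. We have $\cost(\num n,\rho,\xi)\le\pr\xi^{[I,J]}$ by definition.
\item Rule $V$. We may assume that $\rho$ binds $x$. The list for $x$ begins with $\sigma\{0/a\}$, so
  \[
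  \cost(x,\rho,\xi)\le1+\pr{\rho(x)}_{\sigma\{0/a\}}+\pr\xi^{\sigma\{0/a\}}
  \le\pr{\rho(x)}_{[a<I]\cdot\sigma}+\pr\xi^\tau .
  \]
\item Rule $L$. The bound is infinite unless $\xi=c\cdot\xi'$. In that case the cost is
  \[
  \cost(t,\rho[x\mapsto c],\xi')\le J+\pr\rho_\Gamma+\pr c_A+\pr{\xi'}^\tau
  =J+\pr\rho_\Gamma+\pr\xi^{A\lin\tau}.
  \]
\item Rule $A$. By the induction hypothesis for $t$, and then for $u$ at each $a<I$, the cost is
  \begin{align*}
  \cost(t,\rho,(u,\rho)\cdot\xi)
  &\le\textstyle J+\pr\rho_\Gamma+\sum_{a<I}(1+\pr{(u,\rho)}_\sigma)+\pr\xi^\tau\\
  &\le\textstyle J+\pr\rho_\Gamma+\sum_{a<I}(1+K+\pr\rho_\Delta)+\pr\xi^\tau
  \;\le\;H+\pr\rho_\Theta+\pr\xi^\tau .
  \end{align*}
\item Rules $S$ and $P$. The transition for numerals gives
  $\pr{\suc\cdot\xi}^{[I,J]}\le\pr\xi^{[I+1,J+1]}\le\pr\xi^{[K,H]}$. Apply the induction hypothesis
  to the stack $\suc\cdot\xi$. For $\pred$, replace $+1$ by $\mnu1$.
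\item Rule $F$. Let $I\le k\le J$. If $k=0$ then $I\le0$ holds at $\eta$, and otherwise $1\le J$
  does. So the induction hypothesis applies to the branch selected by $\num k$, and
  \[
  \pr{(u,v,\rho)\cdot\xi}^{[I,J]}\le H+\pr\rho_\Delta+\pr\xi^\sigma .
  \]
  The induction hypothesis for $t$ now bounds the cost by
  $K+\pr\rho_\Gamma+H+\pr\rho_\Delta+\pr\xi^\sigma$, which is at most $L+\pr\rho_\Theta+\pr\xi^\sigma$.
\item Rule $R$. Let subscripts indicate the value given to the variable $b$. The value $\ell$ of
  $\fc b01I$ is defined, and $\ell\le L,M$. By Lemma~\ref{lem:forest} there is a tree on the nodes
  $0,\dots,\ell-1$ in which $b$ has $I_b$ children. The third premise compares $\tau_d$, for the
  $a$-th child $d$ of $b$, with the $a$-th entry of the list for $x$ at $b$. Put
  $c=(\fix x.t,\rho)$. Since $(c,\xi)\to(t,\rho[x\mapsto c],\xi)$ for all $\xi$, the induction
  hypothesis and that premise give
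  \[
  1+\pr c_{\tau_b}\le1+K_b+\pr\rho_{\Gamma_b}+\sum_{d\text{ child of }b}(1+\pr c_{\tau_d})
  \qquad(b<\ell).
  \]
  Combining these inequalities from the leaves to the root yields
  $1+\pr c_{\tau_0}\le\sum_{b<\ell}(1+K_b+\pr\rho_{\Gamma_b})$. Hence
  $\pr c_\mu\le\pr c_{\tau_0}\le N+\pr\rho_\Theta$.\qedhere
\end{itemize}
\end{proof}

The next statement contains Theorem~4.6 of~\cite{DLG}. Termination is part of its conclusion.

\begin{thm}[Intensional Soundness]\label{thm:sound}
If $\vdash^\EE_I t:\Nat[J,K]$, then $t\Downarrow^n\num m$ for some $n$ and $m$ with $J\le m\le K$.
The run makes at most $I$ lookups, and $n\le|t|\cdot(I+1)$.
\end{thm}
\begin{proof}
Take $Z=\{m\mid J\le m\le K\}$. Then $\pr\varepsilon^{[J,K]}=0$, so
$\cost(t,\varepsilon,\varepsilon)\le I<\infty$ by Lemma~\ref{lem:adeq}. Conclude by
Lemma~\ref{lem:steps}.
\end{proof}

\section{Relative Completeness}

We first set up naming and cutting (Section~\ref{sec:univ}). We then type runs by ground derivations
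(Section~\ref{sec:ground}), and finally pass from ground derivations to \dl\
(Section~\ref{sec:unif}). Soundness is not used.

\subsection{Universal Equational Program}\label{sec:univ}

From now on, $\EE$ is the universal program $\UU$ of~\cite{DLG}. By definition, it has a symbol that
evaluates any equational program from its G\"odel number. Equational programs, taken as
Herbrand--G\"odel schemes, define exactly the partial computable functions~\cite{Odi}. We use only
the following consequence:
\begin{quote}
The functions $\eta\mapsto I\eta$, for $I$ an index term over $\phi$, are exactly the partial
computable functions of the variables in $\phi$.
\end{quote}
An index term or a type \emph{names} a partial function on assignments if its value or instance
agrees with that function wherever the function is defined. The ground types that \emph{fit} $\Nat$
are the singletons $n$. Those that fit $S\to T$ are the types $X\lin\beta$ such that all entries of
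$X$ fit $S$ and $\beta$ fits $T$.

\begin{lem}[Naming]\label{lem:name}
Every partial computable function from assignments to ground types fitting $T$ is named by a type
with erasure $T$.
\end{lem}
\begin{proof}
By induction on $T$. For $\Nat$, take $\Nat[I]$ with $I$ naming the number. For an arrow type, write
the function as $\eta\mapsto X_\eta\lin\beta_\eta$. Let $I$ name the length of $X_\eta$. By the
induction hypothesis, let $\sigma$ name the function sending $\eta[a\mapsto i]$ to the $i$-th entry
of $X_\eta$, and let $\tau$ name $\beta_\eta$. Take $[a<I]\cdot\sigma\lin\tau$.
\end{proof}

\begin{lem}[Cutting]\label{lem:cut}
Fix one row of the table below. Suppose that at every model $\eta$ of $\Phi$ the instance
$\Gamma\eta$ factors as on the left, where $k=I\eta$ and the factors are partial computable functions
of $\eta$. Then there are contexts with the erasure of $\Gamma$ and the instances shown in the middle
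(for $i<k$), such that the sum on the right is defined and the equivalence is derivable under
$\phi;\Phi$.
\[
\begin{array}{llll}
(1)&\Gamma\eta=G\,G' & \Gamma'\eta=G,\;\;\Delta\eta=G' & \Gamma\cong\Gamma'\uplus\Delta\\[2pt]
(2)&\Gamma\eta=G_0\cdots G_{k-1} & \Delta\eta[a\mapsto i]=G_i & \Gamma\cong\sum_{a<I}\Delta\\[2pt]
(3)&\Gamma\eta=G\,G_0\cdots G_{k-1}\quad & \Gamma'\eta=G,\;\;\Delta\eta[a\mapsto i]=G_i\quad
   & \Gamma\cong\Gamma'\uplus\sum_{a<I}\Delta
\end{array}
\]
\end{lem}
\begin{proof}
Treat each declaration $x:[e<N]\cdot\mu$ of $\Gamma$ separately. Let $P$ name the length of $G(x)$.
Let $Q$ name the length of $G'(x)$ in row (1), and that of $G_a(x)$ in the other rows. Put
$\Gamma'(x)=[e<P]\cdot\mu$, and let $\Delta(x)$ be, respectively,
\[
[e<Q]\cdot\mu^{+P},\qquad\quad[e<Q]\cdot\mu^{+Q^{<a}},\qquad\quad[e<Q]\cdot(\mu^{+P})^{+Q^{<a}}.
\]
In each case the shift is the total length of the preceding factors, so the instances are the required
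segments of $\Gamma(x)\eta$. The operands have exactly the form demanded by \eqref{eq:sum} and
\eqref{eq:bsum}. Their sum is $[e<N']\cdot\mu$, where $N'\eta$ is the total length of all factors, that
is, $N\eta$. Lemma~\ref{lem:eq} gives the equivalence.
\end{proof}

\subsection{Ground Derivations and Subject Expansion}\label{sec:ground}

From here on, a term comes with a fixed \PCF\ derivation, so that each of its variables and subterms
has a \PCF\ type. The \emph{ground system} of Figure~\ref{fig:ground} derives judgements
$G\gd_w t:\alpha$ with $w\in\NN$. It has no subtyping, and no rule permutes a list. By induction on
derivations, $\alpha$ fits the type of $t$, and the entries of $G(x)$ fit the type of $x$.

\begin{figure}[t]
\small
\begin{gather*}
\rl{\mathit{var}}{\alpha\text{ fits the type of }x}{x:\ls\alpha\gd_0x:\alpha}\qquad
\dfrac{}{\gd_0\num n:n}\;\mathit{num}\qquad
\rl{\mathit{abs}}{G,x:X\gd_wt:\beta}{G\gd_w\lambda x.t:X\lin\beta}\\[6pt]
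\rl{\mathit{suc}}{G\gd_wt:n}{G\gd_w\suc(t):n+1}\qquad
\rl{\mathit{pred}}{G\gd_wt:n}{G\gd_w\pred(t):n\mnu1}\\[6pt]
\rl{\mathit{if}}{G\gd_wt:n\qquad G'\gd_{w'}u_{\min(n,1)}:\beta}
   {G\,G'\gd_{w+w'}\ifz t{u_0}{u_1}:\beta}\\[6pt]
\rl{\mathit{app}}{G\gd_wt:\ls{\alpha_i}_{i<k}\lin\beta\qquad(G_i\gd_{w_i}u:\alpha_i)_{i<k}}
   {G\,G_0\cdots G_{k-1}\gd_{w+k+\sum_iw_i}t\,u:\beta}\\[6pt]
\rl{\mathit{fix}}{G,x:\ls{\alpha_i}_{i<k}\gd_wt:\beta\qquad(G_i\gd_{w_i}\fix x.t:\alpha_i)_{i<k}}
   {G\,G_0\cdots G_{k-1}\gd_{w+k+\sum_iw_i}\fix x.t:\beta}
\end{gather*}
\caption{The ground system.}\label{fig:ground}
\end{figure}

Ground typing extends inductively to closures and environments:
\begin{itemize}
\item if $G\gd_wt:\alpha$ and $\rho:_{w'}G$, then $(t,\rho):_{w+w'}\alpha$;
\item if $c:_{w_i}\alpha_i$ for all $i<k$, then $c:_{k+\sum_iw_i}\ls{\alpha_i}_{i<k}$;
\item if $\rho(x):_{w_x}G(x)$ for all $x$ with $G(x)$ nonempty, then $\rho:_{\sum_xw_x}G$.
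\end{itemize}
The entries of a list are typed independently of each other. Consequently,
\begin{equation}\label{eq:join}
\rho:_wG\quad\text{and}\quad\rho:_{w'}G'\qquad\text{imply}\qquad\rho:_{w+w'}G\,G'.
\end{equation}
This observation takes the place of the joining lemmas of~\cite{DLG}.

A closure $(t,\rho)$ \emph{has \PCF\ type} $T$ if $t$ has type $T$ and $\rho$ binds each free variable
of $t$ to a closure of that variable's type. A configuration $(c,c_1\cdots c_p)$ is \emph{proper} if
the $c_j$ are closures of \PCF\ types $T_j$, and $c$ has \PCF\ type $T_1\to\dots\to T_p\to\Nat$. The
transitions for variables, abstractions, applications and fixpoints preserve properness.

\begin{lem}[Ground Subject Expansion]\label{lem:exp}
Suppose that a proper configuration $(t,\rho,c_1\cdots c_p)$ returns $m$ with $r$ lookups. Then there
are lists $X_1,\dots,X_p$ and typings
\[
(t,\rho):X_1\lin\dots\lin X_p\lin m,\qquad c_1:X_1,\quad\dots,\quad c_p:X_p
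\]
whose weights add up to $r$.
\end{lem}
\begin{proof}
By induction on the length of the run. If $t$ is a numeral, then $p=r=0$ and \textit{num} applies.
In the next four cases, apply the induction hypothesis to the next configuration. Typings that are
not mentioned are kept.
\begin{itemize}
\item $t=x$. We get $\rho(x):_w\alpha$, and $\alpha$ fits the type of $x$ by properness. Rule
  \textit{var} gives $(x,\rho):_{w+1}\alpha$. The extra unit accounts for the lookup.
\item $t=\lambda x.u$. The typing of $(u,\rho[x\mapsto c_1])$ consists of $G,x:X\gd u:\beta$,
  $\rho:G$ and $c_1:X$. Apply \textit{abs} and take $X_1=X$. The total weight is unchanged.
\item $t=u\,v$. The typings of $(u,\rho)$ and $(v,\rho)$ consist of
  $G\gd u:\ls{\alpha_i}_{i<k}\lin\beta$ with $\rho:G$, and of $G_i\gd v:\alpha_i$ with $\rho:G_i$ for
  $i<k$. Apply \textit{app} and \eqref{eq:join}. The summand $k$ that came from the list now comes from
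  the rule, so the total weight is unchanged.
\item $t=\fix x.u$. The typing of $(u,\rho[x\mapsto(t,\rho)])$ consists of
  $G,x:\ls{\alpha_i}_{i<k}\gd u:\beta$ with $\rho:G$, and of $G_i\gd t:\alpha_i$ with $\rho:G_i$ for
  $i<k$. Apply \textit{fix} and \eqref{eq:join}. The weights are as in the previous case.
\end{itemize}
Otherwise $t$ is $\suc(u)$, $\pred(u)$ or $\ifz u{v_0}{v_1}$, and the first step pushes a frame that
only a numeral can remove. Until that happens, the machine copies a run of the proper configuration
$(u,\rho,\varepsilon)$, which returns some $n$. The induction hypothesis gives $(u,\rho):n$, with the
number of lookups made so far as its weight. For $\suc$ and $\pred$ we have $p=0$, the run ends one
step later, and \textit{suc} or \textit{pred} applies. For the conditional, the run continues from
the proper configuration $(v_{\min(n,1)},\rho,c_1\cdots c_p)$. Apply the induction hypothesis to it,
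and conclude by \textit{if} and \eqref{eq:join}.
\end{proof}

For a program $t$ that returns $m$ with $r$ lookups, the environment and the stack are empty, and the
lemma says that
\begin{equation}\label{eq:prog}
\gd_rt:m .
\end{equation}

\subsection{Uniformization and Relative Completeness}\label{sec:unif}

The following lemma assumes no relation between the ground derivations of different instances.

\begin{lem}[Uniformization]\label{lem:unif}
Let $\Gamma$ declare all free variables of $t$, with types that erase to their \PCF\ types, and let
$\tau$ erase to the type of $t$. Suppose that for every model $\eta$ of $\Phi$ the judgement
$\Gamma\eta\gd_{W\eta}t:\tau\eta$ is defined and derivable. Then
$\phi;\Phi;\Gamma\vdash^\UU_Wt:\tau$ is derivable.
\end{lem}
\begin{proof}
By induction on $t$. Ground derivations are finite objects and can be effectively enumerated. Given
$\eta$, compute $\Gamma\eta$, $W\eta$ and $\tau\eta$, and let $\pi_\eta$ be the first derivation of
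$\Gamma\eta\gd_{W\eta}t:\tau\eta$ in the enumeration. The function $\eta\mapsto\pi_\eta$ is partial
computable, and it is defined at all models of $\Phi$. So numbers read from $\pi_\eta$ can be named by
index terms. Ground types that $\pi_\eta$ assigns to a given subterm can be named by
Lemma~\ref{lem:name}, since they all fit the \PCF\ type of that subterm.

In each case we choose the premises of the rule of Figure~\ref{fig:rules} for $t$ so that two
conditions hold. First, every instance of a typing premise, at a model of its constraints, is a
judgement occurring in some $\pi_\eta$. The premise is then derivable by the induction hypothesis.
Second, the two sides of every other premise are defined and equal at each model of its constraints.
The premise then holds by the definition of $\models$ or by Lemma~\ref{lem:eq}.
\begin{itemize}
\item $t=x$, with $\Gamma(x)=[a<I]\cdot\sigma$. Each $\pi_\eta$ is an axiom \textit{var}, so $W\eta=0$,
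  $I\eta=1$ and $\sigma\{0/a\}\eta=\tau\eta$. Apply $V$.
\item $t=\num n$. Here $W\eta=0$ and $\tau\eta=n$. Apply $N$.
\item $t=\lambda x.u$. Then $\tau=A\lin\sigma$, and the premise of $\pi_\eta$ is the instance of
  $\Gamma,x:A\vdash_Wu:\sigma$. Apply $L$.
\item $t=\suc(u)$ or $t=\pred(u)$. The premise of $\pi_\eta$ is $\Gamma\eta\gd_{W\eta}u:n$, and
  $\tau\eta$ is $n+1$ or $n\mnu1$. Name $n$ by $I$, and apply $S$ or $P$ to $\Gamma\vdash_Wu:\Nat[I]$.
\item $t=\ifz u{v_0}{v_1}$. The premises of $\pi_\eta$ are $G\gd_wu:n$ and
  $G'\gd_{w'}v_{\min(n,1)}:\tau\eta$. Name $n,w,w'$ by $I,K,H$, so that $W\eta=(K+H)\eta$. Cut
  $\Gamma$ along $G\,G'$ by Lemma~\ref{lem:cut}(1), and apply $F$ to
  \[
  \Gamma'\vdash_Ku:\Nat[I],\qquad(I\le0)\;\;\Delta\vdash_Hv_0:\tau,\qquad
  (1\le I)\;\;\Delta\vdash_Hv_1:\tau .
  \]
  Each added constraint selects exactly those $\eta$ for which $\pi_\eta$ types that branch. If there
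  are none, the hypothesis of the lemma holds vacuously for the branch.
\item $t=u\,v$. The premises of $\pi_\eta$ are $G\gd_wu:\ls{\alpha_a}_{a<k}\lin\tau\eta$ and
  $G_a\gd_{w_a}v:\alpha_a$ for $a<k$. Name $k,w$ by $I,J$. Name $w_a,\alpha_a$, as functions of $\eta$
  and $a$, by $K,\sigma$. Then $W\eta=(J+I+\sum_{a<I}K)\eta$. Cut $\Gamma$ by
  Lemma~\ref{lem:cut}(3), and apply $A$ to
  \[
  \Gamma'\vdash_Ju:[a<I]\cdot\sigma\lin\tau,\qquad(a<I)\;\;\Delta\vdash_Kv:\sigma .
  \]
\item $t=\fix x.u$. A ground derivation for $t$ consists of one derivation for $u$ and a list of
  smaller derivations for $t$. So $\pi_\eta$ unfolds into a finite ordered tree of derivations for $u$.
  Number its nodes $0,\dots,\ell-1$ in preorder, and let the conclusion at node $b$ be
  \begin{equation}\label{eq:node}
  G_b,\,x:X_b\gd_{w_b}u:\beta_b .
  \end{equation}
  By rule \textit{fix}, $X_b$ lists the types $\beta_d$ of the children $d$ of $b$, in order. The tree
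  has $\ell-1$ edges, and induction on it gives
  \[
  \tau\eta=\beta_0,\qquad\Gamma\eta=G_0\cdots G_{\ell-1},\qquad
  W\eta=\ell-1+\textstyle\sum_{b<\ell}w_b .
  \]
  Name $\ell$ by $L$. Name the length of $X_b$, the weight $w_b$ and the type $\beta_b$, as functions
  of $\eta$ and $b$, by $I$, $K$ and $\theta$. Lemma~\ref{lem:cut}(2) gives $\Delta$ with instances
  $G_b$ and $\Gamma\cong\sum_{b<L}\Delta$. Put
  \[
  \sigma=\theta\{(\fc b{b+1}aI)+b+1/b\}.
  \]
  By Lemma~\ref{lem:forest}, $\fc b01I$ has value $\ell$, and the term substituted for $b$ denotes the
  $a$-th child of $b$. Hence $[a<I]\cdot\sigma$ has instance $X_b$, and the instances of
  \[
  (b<L)\;\;\Delta,\,x:[a<I]\cdot\sigma\vdash_Ku:\theta
  \]
  are the judgements \eqref{eq:node}. Apply $R$ with $M=L$. Its third premise is $\sigma\sub\sigma$,
  and its premises on the result type, the context and the weight are the three equations above.
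  \qedhere
\end{itemize}
\end{proof}

Theorems~5.6 and~5.12 of~\cite{DLG} are the cases of no index variable and of one index variable.

\begin{thm}[Relative Completeness for Programs]\label{thm:prog}
If $t$ is a program and $t\Downarrow^n\num m$, then $\vdash^\UU_It:\Nat[J]$ for closed index terms
$I$ and $J$ such that $I$ has value at most $n$ and $J$ has value $m$.
\end{thm}
\begin{proof}
Let $r\le n$ be the number of lookups, and take for $I$ and $J$ the numerals $r$ and $m$. Apply
Lemma~\ref{lem:unif} to \eqref{eq:prog}.
\end{proof}

\begin{thm}[Relative Completeness for Functions]\label{thm:fun}
Let $t$ be a closed term of type $\Nat\to\Nat$, and let $f,g:\NN\to\NN$ satisfy
$t\,\num n\Downarrow^{g(n)}\num{f(n)}$ for all $n$. Then there are index terms $I,J,K$ such that
\[
a;\emptyset;\emptyset\vdash^\UU_It:[b<J]\cdot\Nat[a]\lin\Nat[K]
\]
and, at $a=n$, the value of $K$ is $f(n)$ and the value of $I+J$ is at most $g(n)$.
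\end{thm}
\begin{proof}
Fix one \PCF\ derivation for $t$. Let $r(n)\le g(n)$ be the number of lookups in the run of
$t\,\num n$. By \eqref{eq:prog} we have $\gd_{r(n)}t\,\num n:f(n)$. The last rule is \textit{app}, and
each of its argument premises must be $\gd_0\num n:n$. So for some $w$ and $k$ with $w+k=r(n)$,
\[
\gd_wt:\ls{\underbrace{n,\dots,n}_k}\lin f(n).
\]
Running the machine computes $f(n)$ and $r(n)$ from $n$. A search through ground derivations then
finds such $w$ and $k$. Name $w$, $k$ and $f(n)$ by $I$, $J$ and $K$, and apply Lemma~\ref{lem:unif}.
\end{proof}

\section{On Precision and Universality}

The derivations built by Lemma~\ref{lem:unif} are \emph{precise} in the sense of~\cite{DLG}: all their
inequalities are equalities, and all their subtypings are equivalences. Moreover, $I$ in
Theorem~\ref{thm:prog} and $I+J$ in Theorem~\ref{thm:fun} equal the number of lookups exactly. By
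Theorem~\ref{thm:sound}, no typing of a program has a smaller weight.

Partial functions are a convenience. In the proofs of the two completeness theorems, $\Phi$ starts
empty and acquires only constraints $a<I$, $I\le0$ and $1\le I$, where $I$ is a newly chosen name. If
the names chosen so far denote total computable functions, the models of $\Phi$ form a decidable set.
The next function to be named is then needed only on a decidable set, and can be made total by a
default value. So both theorems hold over any equational program whose index terms express all
\emph{total} computable functions.

\section{Related Work}\label{sec:rw}

The system and the three theorems are due to Dal Lago and Gaboardi~\cite{DLG}. So are the size
argument of Lemma~\ref{lem:steps}, the plan of typing a run backwards, and the use of universality to
turn a computable family into one index term or type. They also point out the kinship with
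intersection types. The reading of a modal type as a finite sequence of instances goes back to bounded
linear logic~\cite{GSS}. Their uniformization lemma starts from derivations that are already in \dl,
so it leaves subject expansion for \dl\ to be proved separately. Lemma~\ref{lem:unif} starts from ground
derivations, which removes that step.

Dal Lago and Petit carried soundness and completeness over to call-by-value~\cite{DLP12}. They also gave
a type inference algorithm~\cite{DLP13}, which they combine with the known completeness theorem.
Wuttke~\cite{Wut} simplified both systems and placed them within call-by-push-value. That thesis is
cited from memory; as we recall it, its completeness proofs for these systems retain subject expansion
and the joining of indexed derivations.

Semantic proofs of soundness are known. Brunel and Gaboardi~\cite{BG} obtain one by quantitative
realizability, and Rajani, Gaboardi, Garg and Hoffmann~\cite{RGGH} embed \dl\ in a calculus proved sound
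by a logical relation. Lemma~\ref{lem:adeq} is a compact version of the realizability argument, with a
least price in place of a set of weighted realizers. No new principle is claimed for it.

The connection between non-idempotent intersection types and the running time of Krivine's Machine is
de Carvalho's~\cite{dC}, and Lemma~\ref{lem:exp} adapts the expansion argument for such types to \PCF.
Sequences in place of multisets appear, for instance, in~\cite{TAO,MPV}. The closest precedent for
Lemmas~\ref{lem:name} and~\ref{lem:unif} is indexed linear logic~\cite{BE}, particularly Ehrhard's
intuitionistic version~\cite{Ehr}. There, formulas represent families of intersection types, contexts
are divided by restriction, and a family of typings of one $\lambda$-term yields one indexed proof.
That setting has arbitrary index sets, and has no weights or fixpoint rule. What is added here is that
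the same principle holds for the unmodified rules of \dl. With lists, its syntactic sums are
concatenations and its rule $R$ is the preorder traversal of a ground derivation, while exhaustive
search supplies the computability needed to write everything with index terms.

\end{document}
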